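\documentclass[12pt]{amsart}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Rem}[subsection]{Remark}
\newtheorem{Def}[subsection]{Definition}
\newtheorem{Prop}[subsection]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ffi}{\varphi}
\newcommand{\eps}{\varepsilon}

\newenvironment{proofof}[1]{\medskip\noindent{\sc Proof of #1.}}{\hfill$\square$\medskip}

\title[Matrix-Weighted Sobolev Spaces beyond $A_p$]
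{Littlewood-Paley Theory for\\ Matrix-Weighted Sobolev Spaces beyond $A_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We introduce classes $A^k_p$ of matrix weights on $\R^n$, $1<p<\infty$, by testing the Muckenhoupt condition only on gradients of order $k$. For $p=2$ the condition involves one cube at a time, and for $p\neq 2$ it is $\ell^2$-valued. We prove that an arbitrary matrix weight $W$ belongs to $A^k_p$ if and only if singular integrals are locally bounded, in the $\ell^2$-valued sense, for the Sobolev norm $\|\nabla^k u\|_{L^p(W)}$. This norm then has Littlewood-Paley and wavelet characterizations. For $n\geq 2$ and $k\geq1$ the class is much larger than $A_p$, and it contains weights that are singular at every point. The proofs rest on a Littlewood-Paley theorem for the norm $\|Lu\|_{L^2}$, where $L$ is any matrix differential operator with measurable coefficients.
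\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Littlewood-Paley theorem recovers the $L^p$ norm of a function, $1<p<\infty$, from the sizes of its dyadic frequency pieces. Applied to derivatives, it places the Sobolev spaces in the Triebel-Lizorkin scale and leads to their description by wavelet coefficients (see \cite{FJW}). The theorem, like the boundedness of singular integrals, remains true when Lebesgue measure is multiplied by a weight in Muckenhoupt's class $A_p$ (\cite{HMW}, \cite{Ku}).

The matrix form of the $A_p$ condition was found by Treil and Volberg \cite{TV}, Nazarov and Treil \cite{NT}, and Volberg \cite{V}. Frazier and Roudenko \cite{FR} constructed the Triebel-Lizorkin spaces for matrix $A_p$ weights and proved that they include the weighted Lebesgue and Sobolev spaces. The Triebel-Lizorkin theory has since been extended to the class $A_{p,\infty}$ in \cite{BHYY} and to operator weights in \cite{HLYY}, and the sharp dependence of singular integral bounds on the $A_p$ constant is now known (\cite{DPTV}, \cite{JQWX}). The identification with Sobolev spaces, however, comes from applying the $L^p(W)$ theory to each derivative, and so it needs the $A_p$ condition. That argument does not use the fact that a gradient is a very special vector field. For degenerate elliptic equations the natural hypotheses on a scalar weight are doubling and a Poincar\'e inequality, and these are much weaker than $A_p$ (see \cite{HKM}).

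The purpose of this paper is to find the condition on a matrix weight that governs Littlewood-Paley theory in the Sobolev norm itself. We assume no doubling, reverse H\"older or $A_{p,\infty}$ property, and we do not ask the weight to be invertible.

We begin with notation. Cubes have sides parallel to the axes, $\ell(Q)$ is the side length of $Q$, $x_Q$ is its lower left corner, and $\lambda Q$ is the closed concentric cube of side $\lambda\ell(Q)$. The half-open dyadic cubes of side $2^{-j}$ form the family $\cD_j$ and are said to have level $j$. We put $\cD=\bigcup_j\cD_j$. Functions $u$ take values in $\C^m$, and $\nabla^ku=(D^\gamma u)_{|\gamma|=k}$ for an integer $k\geq 0$. Matrices, integrals and convolutions act on each entry of $\nabla^k u$. The Schwartz class is $\cS$.

A \emph{matrix weight} is a locally integrable function $W$ on $\R^n$, with values in the non-negative definite $m\times m$ matrices, such that $\int_QW$ is invertible for some cube $Q$. The last requirement only excludes a fixed vector annihilated by $W(x)$ for a.e.\ $x$. We write $\|f\|_{L^p(E,W)}=(\int_E|W^{1/p}f|^p)^{1/p}$, and omit $E$ when $E=\R^n$.

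A function $\ffi\in\cS$ is \emph{admissible} if $\hat\ffi$ is supported in $\{1/2\leq|\xi|\leq2\}$ and has no zeros in $\{3/5\leq|\xi|\leq5/3\}$. Let $\ffi_j(x)=2^{jn}\ffi(2^jx)$. By \emph{wavelets of order $N$} we mean real, compactly supported, orthonormal tensor product wavelets $\psi^\eps$, $1\leq\eps\leq2^n-1$, with scaling function $\Phi$, all of class $C^N$, where the $\psi^\eps$ have vanishing moments up to order $N$. They exist for every $N$ (\cite{D}). For $S\in\cD$ let $\psi^\eps_S(x)=|S|^{-1/2}\psi^\eps((x-x_S)/\ell(S))$, define $\Phi_S$ likewise, and put
\[
P_ju=\sum_{S\in\cD_j}\langle u,\Phi_S\rangle\Phi_S,\qquad
\Delta_Su=\sum_\eps\langle u,\psi^\eps_S\rangle\psi^\eps_S .
\]
Then $P_{j+1}-P_j=\sum_{S\in\cD_j}\Delta_S$, and $P_j$ reproduces polynomials of degree at most $N$.

We use the following norms, which are taken from \cite{FR}, and classes of kernels.

(i) For a function $f$,
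\[
\|f\|_{\dot F^{02}_p(W)}=\Big\|\Big(\sum_{j\in\Z}|W^{1/p}\ffi_j*f|^2\Big)^{1/2}\Big\|_{L^p}.
\]

(ii) For a sequence $s=\{s_Q\}_{Q\in\cD}$ in $\C^m$,
\[
\|s\|_{\dot f^{k2}_p(W)}=\Big\|\Big(\sum_{Q\in\cD}\ell(Q)^{-2k}|Q|^{-1}|W^{1/p}s_Q|^2\chi_Q\Big)^{1/2}\Big\|_{L^p}.
\]

(iii) $\cB_r(Q)$ is the set of scalar functions $\phi\in C^r(\R^n)$, supported in $\overline Q$, with $|D^\gamma\phi|\leq\ell(Q)^{-n-|\gamma|}$ for $|\gamma|\leq r$.

(iv) $\cM$ is the set of scalar functions $\tau$ on $\R^n\setminus\{0\}$ with $|D^\gamma\tau(\xi)|\leq|\xi|^{-|\gamma|}$ for $|\gamma|\leq2n+k+1$, and $T_\tau$ is the Fourier multiplier operator with symbol $\tau$. The class $\cK(\ell)$ of truncated singular kernels consists of the integrable functions $K$, supported in $[-\ell,\ell]^n$, with $\hat K\in\cM$.

\begin{Def}\label{defAk}
Let $1<p<\infty$ and $k\geq0$. A matrix weight $W$ belongs to $A^k_p$ if there are an integer $r\geq 0$ and constants $\Lambda\geq1$, $C$ such that
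\begin{equation}\label{Akp}
\Big\|\Big(\sum_\nu\Big|W^{1/p}\!\int\phi_\nu\nabla^ku_\nu\Big|^2\chi_{Q_\nu}\Big)^{1/2}\Big\|_{L^p}
\leq C\Big\|\Big(\sum_\nu|W^{1/p}\nabla^ku_\nu|^2\chi_{\Lambda Q_\nu}\Big)^{1/2}\Big\|_{L^p}
\end{equation}
for all finite families of cubes $Q_\nu$, functions $\phi_\nu\in\cB_r(Q_\nu)$, and $u_\nu\in C^\infty$.
\end{Def}

By mollification, \eqref{Akp} then holds for $u_\nu\in C^k$. When $p=2$ it is a condition on one cube:
\begin{equation}\label{Ak2}
\int_Q\Big|W^{1/2}(x)\int\phi(y)\nabla^ku(y)\,dy\Big|^2dx\leq C^2\int_{\Lambda Q}|W^{1/2}\nabla^ku|^2,\qquad\phi\in\cB_r(Q).
\end{equation}
With an arbitrary function in place of $\nabla^ku$, and with $\phi=\chi_Q/|Q|$ and $\Lambda=1$, this would be the matrix $A_2$ condition. For $k=1$, an integration by parts shows that \eqref{Ak2} follows from the Poincar\'e inequality
\[
\frac1{|Q|}\int_Q|A_Q(u-u_Q)|\leq C\ell(Q)\Big(\frac1{|Q|}\int_{\Lambda Q}|W^{1/2}\nabla u|^2\Big)^{1/2},
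\]
where $u_Q$ is the mean of $u$ on $Q$ and $A_Q=(|Q|^{-1}\int_QW)^{1/2}$. Quadratic conditions such as \eqref{Akp} are familiar from two weight theory for $p\neq2$; see \cite{Vu}.

Our main result is that this condition suffices for Littlewood-Paley theory.

\begin{Thm}\label{main}
Suppose $1<p<\infty$, $k\geq0$, $W\in A^k_p$, and $\ffi$ is admissible. If the order of the wavelets is large enough, depending on $n$, $k$ and $r$, then for all $u\in\cS$,
\begin{equation}\label{LP}
\|\nabla^ku\|_{L^p(W)}\approx\|\nabla^ku\|_{\dot F^{02}_p(W)}\approx\sum_\eps\big\|\{\langle u,\psi^\eps_Q\rangle\}_{Q\in\cD}\big\|_{\dot f^{k2}_p(W)},
\end{equation}
and the wavelet expansion of $u$ converges unconditionally in the first norm.
\end{Thm}

For $W\in A_p$ the middle term is equivalent to $\|u\|_{\dot F^{k2}_p(W)}$, and \eqref{LP} is the homogeneous form of the Sobolev space theorem of \cite{FR}. The next result shows that $A^k_p$ is the exact class for local singular integral estimates. It is a Sobolev space counterpart of the theorems of Hunt, Muckenhoupt and Wheeden and of Nazarov, Treil and Volberg.

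\begin{Thm}\label{sing}
Suppose $1<p<\infty$, $k\geq0$, and $W$ is a matrix weight. Then $W\in A^k_p$ if and only if there are constants $\Lambda,C$ such that
\begin{equation}\label{locCZ}
\Big\|\Big(\sum_\nu|W^{1/p}\nabla^k(K_\nu*u_\nu)|^2\chi_{Q_\nu}\Big)^{1/2}\Big\|_{L^p}
\leq C\Big\|\Big(\sum_\nu|W^{1/p}\nabla^ku_\nu|^2\chi_{\Lambda Q_\nu}\Big)^{1/2}\Big\|_{L^p}
\end{equation}
for all finite families of cubes $Q_\nu$, kernels $K_\nu\in\cK(\ell(Q_\nu))$, and $u_\nu\in C^\infty$. In that case we also have
\begin{equation}\label{mult}
\|\nabla^kT_\tau u\|_{L^p(W)}\leq C\|\nabla^ku\|_{L^p(W)},\qquad\tau\in\cM,\ u\in\cS.
\end{equation}
\end{Thm}

Thus, for example, $\|\nabla^{k+2}u\|_{L^p(W)}\leq C\|\nabla^k\Delta u\|_{L^p(W)}$ for $W\in A^k_p$ and $u\in\cS$. The following examples show how far these classes reach beyond $A_p$. A scalar weight is called $q$-admissible if it is doubling and supports a $(1,q)$-Poincar\'e inequality.

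\begin{Prop}\label{examples}
Let $1<p<\infty$.

{\rm(i)} $A_p\subseteq A^0_p\subseteq A^1_p\subseteq A^2_p\subseteq\cdots$.

{\rm(ii)} Let $q=\min(p,2)$. Every $q$-admissible scalar weight in $A_{q+q/n}$ belongs to $A^1_p$.

{\rm(iii)} Let $n\geq2$ and $m=n+1$. For $e=(e_0,\dots,e_n)\in\C^m$ put $\Theta(x)e=(e_l-x_le_0)_{l=1}^n$. If $w$ is a scalar $A_p$ weight, then $W=w\,(\Theta^*\Theta)^{p/2}$ belongs to $A^1_p$, although $\det W(x)=0$ for every $x$.
\end{Prop}

For the weight in (iii) there is no dual weight, and the inequalities \eqref{LP} and \eqref{mult} have no counterpart for general functions in place of $\nabla u$. So the usual arguments, which compare $W(x)$ with its averages from above and below, are not available. We use instead only the fact that the norm is \emph{local}. This gives a theorem that also covers weights which mix different derivatives, lower order terms, and singular measures.

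\begin{Thm}\label{general}
Let $\mu$ be a Radon measure on $\R^n$, and let $L=\sum_{|\gamma|\leq k}a_\gamma(x)D^\gamma$, where the $a_\gamma$ are $m'\times m$ matrices with entries in $L^2_{\rm loc}(\mu)$. Write $\|\cdot\|$ and $\|\cdot\|_E$ for the norms in $L^2(\mu)$ and $L^2(E,\mu)$, and fix wavelets of order $N\geq k$. The following are equivalent.

{\rm(a)} There are $\Lambda,C_0$ such that for all $j\in\Z$, $S\in\cD_j$ and $u\in C^k$,
\begin{equation}\label{H}
\|LP_ju\|_S+\|L\Delta_Su\|\leq C_0\|Lu\|_{\Lambda S}.
\end{equation}

{\rm(b)} There are $\Lambda',C$ such that for all finite sets $\cF\subseteq\cD$, all $R\in\cD$ and $u\in C^k$,
\begin{equation}\label{twosided}
\Big\|L\sum_{S\in\cF}\Delta_Su\Big\|^2\leq C\sum_{S\in\cF}\|L\Delta_Su\|^2,\qquad
\sum_{S\in\cD,\,S\subseteq R}\|L\Delta_Su\|^2\leq C\|Lu\|^2_{\Lambda'R}.
\end{equation}
If they hold, then for all $u\in C^k\cap L^2(\R^n)$,
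\begin{equation}\label{global}
\|Lu\|^2\approx\sum_{S\in\cD}\|L\Delta_Su\|^2 ,
\end{equation}
where both sides may be infinite. The constants obtained from {\rm(a)} depend only on $n,m,\Lambda,C_0$ and the wavelets.
\end{Thm}

In other words, under \eqref{H} the wavelet matrix of $L^*L$ is equivalent, as a quadratic form, to its block diagonal. The standard route to such multilevel equivalences adds Jackson and Bernstein inequalities to the boundedness of the projections (\cite{Da}). For scalar diffusion coefficients, robust multilevel estimates were obtained in \cite{GSS} under an $A_1$ condition and in \cite{SVZ} under weighted Poincar\'e inequalities.

Two limits of our results should be stated. For $p\neq2$ we do not prove that a single cube suffices in \eqref{Akp}. Also, the necessity statements concern the local estimates \eqref{locCZ} and \eqref{twosided}. The first equivalence in \eqref{LP} does not by itself force $W\in A^k_p$; see Remark \ref{remnec}.

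Several ideas in the proof come from earlier work. Culiuc and Treil \cite{CT}, following a suggestion of Nazarov, proved the matrix Carleson embedding theorem with a Bellman function that is rational, of bounded degree, in an auxiliary parameter. We use the same device, but continue the parameter to a negative value, where it produces an oblique projection. The monotonicity we exploit is the subadditivity of cell problems in homogenization (\cite{DM}). Random dyadic grids are used as in \cite{NTV} and \cite{Hy}. The passage to $p\neq2$ is a form of Rubio de Francia's equivalence between vector-valued and weighted inequalities (\cite[Chapter VI]{GR}).

The sections are arranged as follows. Section \ref{proj} contains a square function estimate for oblique projections, from which Theorem \ref{general} is derived in Section \ref{local}. Section \ref{ptwo} treats weights in $A^k_2$. The proofs of Theorems \ref{main} and \ref{sing} are completed in Section \ref{allp}, and Proposition \ref{examples} is proved in Section \ref{exsec}.

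\section{Monotone families of projections}\label{proj}

Let $\cH=L^2(\mu;\C^{m'})$. Fix $y\in\R^n$ and $j_*\in\Z$, and for $j\geq j_*$ let $\cG_j=\{Q+y:Q\in\cD_j\}$. Suppose that for each $Q\in\cG_j$ we are given closed subspaces $X_Q$ and $Y_Q$ of $\chi_Q\cH$. Let $X_j$ and $Y_j$ be their orthogonal sums over $Q\in\cG_j$. We assume that
\begin{equation}\label{nest}
X_j\subseteq X_{j+1},\qquad Y_j\supseteq Y_{j+1},\qquad\dim X_Q\leq d,
\end{equation}
for some $d\geq1$, and that, for some $c\in(0,1]$,
\begin{equation}\label{angle}
\|f+g\|\geq c\|f\|\quad\mbox{for all }f\in X_Q,\ g\in Y_Q.
\end{equation}

\begin{Thm}\label{twofam}
Under these assumptions there are operators $E_j$ on $\cH$, with $\|E_j\|\leq c^{-2}$, such that $E_j$ is the identity on $X_j$, vanishes on $Y_j$, and
\[
\sum_{j\geq j_*}\Big(\|(E_{j+1}-E_j)f\|^2+\|(E_{j+1}-E_j)^*f\|^2\Big)\leq C(n,d,c)\|f\|^2,\qquad f\in\cH.
\]
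\end{Thm}

Let $\Pi_j$ and $\Gamma_j$ be the orthogonal projections onto $X_j$ and $Y_j$, and let $B_j$ be the restriction of $\Pi_j\Gamma_j$ to $X_j$. For $f\in X_j$ we have $\langle B_jf,f\rangle=\|f\|^2-\operatorname{dist}(f,Y_j)^2$, so \eqref{angle} gives $0\leq B_j\leq1-c^2$. For fixed $f,g\in\cH$ and $s\geq-1$ we may therefore define
\begin{align*}
v_j(s)&=(I+sB_j)^{-1}\Pi_j(f+s\Gamma_jg),\\
H_j(s)&=\big(v_{j+1}(s)-v_j(s),\ (\Gamma_j-\Gamma_{j+1})(v_j(s)-g)\big)\in\cH\oplus\cH.
\end{align*}
We need to estimate $H_j(-1)$. For positive $s$ the estimate comes from a minimum problem.

\begin{Lemma}\label{positive}
For $1\leq s\leq2$ we have $\sum_{j\geq j_*}\|H_j(s)\|^2\leq\|f\|^2+2\|g\|^2$.
\end{Lemma}

\begin{proof}
Put $\Psi_j(v)=\|v-f\|^2+s\|\Gamma_j(v-g)\|^2$. The minimum of $\Psi_j$ on $X_j$ is attained where $\Pi_j(v-f)+s\Pi_j\Gamma_j(v-g)=0$, that is, at $v_j=v_j(s)$. Since $Y_{j+1}\subseteq Y_j$,
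\[
\Psi_j(v_j)=\Psi_{j+1}(v_j)+s\|(\Gamma_j-\Gamma_{j+1})(v_j-g)\|^2.
\]
Since $v_j\in X_{j+1}$, expanding $\Psi_{j+1}$ about its minimizer gives
\[
\Psi_{j+1}(v_j)\geq\Psi_{j+1}(v_{j+1})+\|v_{j+1}-v_j\|^2.
\]
Hence $\|H_j(s)\|^2\leq\Psi_j(v_j)-\Psi_{j+1}(v_{j+1})$. The sum over $j$ is at most $\Psi_{j_*}(v_{j_*})\leq\Psi_{j_*}(0)\leq\|f\|^2+s\|g\|^2$.
\end{proof}

\begin{Lemma}\label{negative}
We have $\sum_{j\geq j_*}\|H_j(-1)\|^2\leq C(n,d,c)(\|f\|^2+\|g\|^2)$.
\end{Lemma}

\begin{proof}
Fix $j$ and $Q\in\cG_j$. Multiplication by $\chi_Q$ commutes with $\Pi_j$, $\Gamma_j$, $\Pi_{j+1}$ and $\Gamma_{j+1}$. So $B_j$ acts on $X_Q$, which has dimension at most $d$, and $B_{j+1}$ acts on $\chi_QX_{j+1}$, which has dimension at most $2^nd$. Let $D=(2^n+1)d$ and
\[
q(s)=\det\big((I+sB_j)|_{X_Q}\big)\,\det\big((I+sB_{j+1})|_{\chi_QX_{j+1}}\big).
\]
By Cramer's rule, $q(s)\chi_QH_j(s)$ is a polynomial in $s$ of degree at most $D$, with coefficients in $\cH\oplus\cH$. The eigenvalues of $B_j$ and $B_{j+1}$ lie in $[0,1-c^2]$, so $0<q(s)\leq3^D$ on $[1,2]$ and $q(-1)\geq c^{2D}$. Lagrange interpolation at the points $s_i=1+i/D$, $0\leq i\leq D$, yields
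\[
\|\chi_QH_j(-1)\|^2\leq C(D,c)\sum_{i=0}^D\|\chi_QH_j(s_i)\|^2.
\]
The points $s_i$ and the constant do not depend on $Q$ or $j$. Sum over $Q$ and $j$, and apply Lemma \ref{positive}.
\end{proof}

\begin{proofof}{Theorem \ref{twofam}}
Let $G_j=(I-B_j)^{-1}\Pi_j$, which is self-adjoint on $\cH$ with norm at most $c^{-2}$, and let $E_j=G_j(I-\Gamma_j)$. Clearly $E_j$ vanishes on $Y_j$. It is the identity on $X_j$ because $\Pi_j(I-\Gamma_j)=I-B_j$ there.

If $g=f$, then $v_j(-1)=E_jf$, so Lemma \ref{negative} bounds $\sum_j\|(E_{j+1}-E_j)f\|^2$. If $g=0$, then
\[
H_j(-1)=\big((G_{j+1}-G_j)f,\ (\Gamma_j-\Gamma_{j+1})G_jf\big).
\]
The estimate for the adjoints now follows from Lemma \ref{negative} and the identity
\[
(E_{j+1}-E_j)^*=(I-\Gamma_{j+1})(G_{j+1}-G_j)+(\Gamma_j-\Gamma_{j+1})G_j .
\]
\end{proofof}

\section{Equivalence of a local norm and its wavelet norm}\label{local}

We use the notation of Theorem \ref{general}. Its main content is the following special case.

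\begin{Thm}\label{finite}
If \eqref{H} holds, then \eqref{global} holds for every finite linear combination $u$ of wavelets, with constants depending only on $n,m,\Lambda,C_0$ and the wavelets.
\end{Thm}

Choose $\kappa\geq1$ so that $\Phi_S$ and $\psi^\eps_S$ are supported in $\kappa S$. Then $L\Delta_Su$ vanishes outside $\kappa S$. The cubes $\kappa S$ of one level have bounded overlap, so
\begin{equation}\label{onelevel}
\Big\|L\sum_{S\in\cF}\Delta_Su\Big\|^2\leq C\sum_{S\in\cF}\|L\Delta_Su\|^2\quad\mbox{for finite }\cF\subseteq\cD_j.
\end{equation}
Let $\cV_j$ be the space of finite linear combinations of the $\Phi_S$, $S\in\cD_j$, with coefficients in $\C^m$. We may assume $\Lambda\geq\kappa$ in \eqref{H}, and we put $\lambda=2\Lambda$. For a half-open cube $Q$ and $j_0\in\Z$, let $\cT(Q,j_0)$ be the set of $S\in\cD$ of level at least $j_0$ with $\lambda S\subseteq Q$.

\begin{Lemma}\label{tent}
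Assume \eqref{H}. There is a constant $C_1$, independent of $Q$ and $j_0$, such that
\[
\Big\|L\sum_{S\in\cT(Q,j_0)}\Delta_Su\Big\|\leq C_1\|Lu\|_Q\quad\mbox{for all }u\in\bigcup_j\cV_j.
\]
\end{Lemma}

\begin{proof}
Write $\cT=\cT(Q,j_0)$ and $t=\sum_{S\in\cT}\Delta_Su$; this sum is finite. Let $\rho(x)$ be the distance from $x$ to $\R^n\setminus Q$ in the maximum norm. If $S\in\cT$, then $\rho\geq\lambda\ell(S)/4$ on $\Lambda S$. In the other direction, if $\rho(x)\geq\lambda\ell(S)$ at some $x\in\kappa S$, then $\lambda S\subseteq Q$.

Let $\cE$ consist of those $S\in\cT$ that either have level $j_0$ or satisfy $\rho(x)<2\lambda\ell(S)$ at some $x\in\kappa S$. In the second case $\lambda\ell(S)/4\leq\rho\leq3\lambda\ell(S)$ on $\Lambda S$. Hence the cubes $\Lambda S$, $S\in\cE$, lie in $Q$ and have bounded overlap.

If $\rho(x)=0$, then $Lt(x)=0$. If $\rho(x)>0$, let $i=i(x)$ be the least integer $i\geq j_0$ with $\lambda2^{-i}\leq\rho(x)$. Consider the cubes $S$ with $x\in\kappa S$. All those of level at least $i$ belong to $\cT$. By the minimality of $i$, those in $\cT$ of level at most $i$ belong to $\cE$. In particular, the cube of $\cD_i$ containing $x$ belongs to $\cE$, and
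\[
|Lt(x)|\leq|L(u-P_iu)(x)|+\sum_{S\in\cE}|L\Delta_Su(x)|,
\]
with a bounded number of non-zero terms. Writing $j(S)$ for the level of $S$, we get
\[
\|Lt\|^2\leq C\|Lu\|_Q^2+C\sum_{S\in\cE}\big(\|LP_{j(S)}u\|_S^2+\|L\Delta_Su\|^2\big).
\]
By \eqref{H} and bounded overlap, the right side is at most $C\|Lu\|_Q^2$.
\end{proof}

\begin{proofof}{Theorem \ref{finite}}
Let $J$ be an integer with $2^J>2n\lambda$, to be chosen below. In this proof $C$ denotes constants that do \emph{not} depend on $J$, while $C_J$ may depend on $J$. Choose $j_*$ so that every wavelet occurring in $u$ has level at least $j_*+J$. Put
\[
\sigma_j^2=\sum_{S\in\cD_j}\|L\Delta_Su\|^2,\qquad\sigma^2=\sum_j\sigma_j^2<\infty.
\]

Let $y$ be uniformly distributed in $[0,2^{-j_*})^n$, and let $\cG_j$ be the translated grids of Section \ref{proj}. For $j\geq j_*$ and $Q\in\cG_j$, define
\[
X_Q=\{\chi_QLv:v\in\cV_{j+J}\},
\]
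and let $Y_Q$ be the closed span of the functions $L(\psi^\eps_Se)$ with $S\in\cT(Q,j+J)$ and $e\in\C^m$. The inclusions in \eqref{nest} are immediate, and $\dim X_Q\leq m(2^J+\kappa+1)^n$.

To check \eqref{angle}, let $v\in\cV_{j+J}$, and let $t$ be a finite combination of wavelets indexed by $\cT(Q,j+J)$. Since $\Delta_Sv=0$ when $S$ has level at least $j+J$, Lemma \ref{tent} applied to $v+t$ gives $\|Lt\|\leq C_1\|L(v+t)\|_Q$. Hence
\[
\|\chi_QLv\|\leq(1+C_1)\|\chi_QLv+Lt\|,
\]
and \eqref{angle} holds with $c=(1+C_1)^{-1}$. For every $y$, Theorem \ref{twofam} therefore provides operators $E_j$ with $\|E_j\|\leq C$, whose square function estimates hold with a constant $C_J$.

Call a dyadic cube $S$ \emph{$j$-good} if $\lambda S$ lies in one cube of $\cG_j$. If $S\in\cD_{j+i}$ and $i\geq J$, this event has probability
\begin{equation}\label{prob}
(1-\lambda2^{-i})^n\geq1-n\lambda2^{-i}.
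\end{equation}

We first prove $\sigma\leq C_J\|Lu\|$. For $j\geq j_*$ write $u=P_{j+J}u+t_j+b_j$. Here $t_j$ is the sum of $\Delta_Su$ over the $j$-good cubes of level at least $j+J$, and $b_j$ is the sum over the other cubes of those levels. Since $LP_{j+J}u\in X_j$ and $Lt_j\in Y_j$, we have $E_jLu=LP_{j+J}u+E_jLb_j$. Therefore
\[
L(P_{j+J+1}-P_{j+J})u=(E_{j+1}-E_j)Lu-E_{j+1}Lb_{j+1}+E_jLb_j.
\]
Applying \eqref{H} to $(P_{i+1}-P_i)u$ and summing over $S\in\cD_i$ gives $\sigma_i\leq C\|L(P_{i+1}-P_i)u\|$. So for every $y$,
\begin{equation}\label{absorb}
\sigma^2\leq C_J\|Lu\|^2+C\sum_{j\geq j_*}\|Lb_j\|^2.
\end{equation}
Let $b_{j,i}$ be the part of $b_j$ of level $j+i$. By \eqref{onelevel} and \eqref{prob}, $\E\|Lb_{j,i}\|^2\leq C2^{-i}\sigma_{j+i}^2$. By Minkowski's inequality,
\[
\Big(\E\sum_j\|Lb_j\|^2\Big)^{1/2}\leq\sum_{i\geq J}\Big(\E\sum_j\|Lb_{j,i}\|^2\Big)^{1/2}\leq C2^{-J/2}\sigma.
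\]
Taking expectations in \eqref{absorb} gives $\sigma^2\leq C_J\|Lu\|^2+C2^{-J}\sigma^2$. We now fix $J$ so that $C2^{-J}\leq1/2$, and absorb the last term.

For the reverse estimate, let $d_j$ be the sum of $\Delta_Su$ over the $j$-good cubes $S\in\cD_{j+J}$. Then $Ld_j\in Y_j\cap X_{j+1}$, so $Ld_j=(E_{j+1}-E_j)Ld_j$. For $f\in\cH$, Theorem \ref{twofam} and \eqref{onelevel} give
\[
\Big|\Big\langle\sum_jLd_j,f\Big\rangle\Big|\leq\sum_j\|Ld_j\|\,\|(E_{j+1}-E_j)^*f\|\leq C_J\,\sigma\|f\|.
\]
By \eqref{prob}, $\E\sum_jd_j=(1-\lambda2^{-J})^nu$, and the factor is at least $1/2$. Hence $\|Lu\|\leq 2C_J\sigma$.
\end{proofof}

\begin{proofof}{Theorem \ref{general}}
We use two standard facts. If $u\in C^k$, then $P_ju\to u$ as $j\to\infty$, with all derivatives up to order $k$, uniformly on compact sets. This follows from Taylor's theorem and the reproduction of polynomials. If $u\in L^2$, then $P_ju\to0$ in the same sense as $j\to-\infty$. In both cases $LP_ju$ converges in $L^2_{\rm loc}(\mu)$.

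Assume (a). The first estimate in \eqref{twosided} is part of Theorem \ref{finite}. For the second, let $R\in\cD_j$, and let $Q$ be the half-open concentric cube of side $(\lambda+1)\ell(R)$. Every dyadic $S\subseteq R$ belongs to $\cT(Q,j)$. We may assume that $u$ has compact support. For $i>j$, apply Theorem \ref{finite} to $\sum_{S\in\cT(Q,j)}\Delta_SP_iu$, and then apply Lemma \ref{tent} to $P_iu$. We obtain
\[
\sum_{S\subseteq R,\ \ell(S)>2^{-i}}\|L\Delta_Su\|^2\leq C\|LP_iu\|_Q^2.
\]
Letting $i\to\infty$ proves (b).

Assume (b). The bound for $\Delta_S$ in \eqref{H} is contained in \eqref{twosided}. Let $S\in\cD_j$ and $i>j$. On $S$, the function $L(P_i-P_j)u$ is the sum of $L\Delta_{S'}u$ over the cubes $S'$ of levels $j,\dots,i-1$ such that $\kappa S'$ meets $S$. These cubes lie in a bounded number of cubes of $\cD_j$ near $S$. The two estimates in \eqref{twosided} give $\|L(P_i-P_j)u\|_S\leq C\|Lu\|_{\Lambda S}$ for a suitable $\Lambda$. Letting $i\to\infty$ proves (a).

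Finally, let $u\in C^k\cap L^2$. If we let $R$ increase to each of the $2^n$ orthants in \eqref{twosided}, we get $\sum_S\|L\Delta_Su\|^2\leq C\|Lu\|^2$. On a bounded set $E$, the function $L(P_j-P_{-j})u$ is a finite sum of terms $L\Delta_Su$. So \eqref{twosided} also gives
\[
\|Lu\|_E^2=\lim_{j\to\infty}\|L(P_j-P_{-j})u\|_E^2\leq C\sum_S\|L\Delta_Su\|^2.
\]
This proves \eqref{global}.
\end{proofof}

\section{Equivalence of the Sobolev and Littlewood-Paley norms, $p=2$}\label{ptwo}

We now apply Theorem \ref{general} with $L=W^{1/2}\nabla^k$ and Lebesgue measure.

\begin{Thm}\label{thmtwo}
Suppose $W\in A^k_2$. Then \eqref{LP}, \eqref{locCZ} and \eqref{mult} hold with $p=2$, and the first and third terms of \eqref{LP} are equivalent for all $u\in C^k\cap L^2$. The constants, including the dilation factor in \eqref{locCZ}, depend on $W$ only through the numbers $r,\Lambda,C$ in \eqref{Ak2}.
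\end{Thm}

The first step is that doubling is automatic.

\begin{Lemma}\label{doubling}
If $1<p<\infty$ and $W\in A^k_p$, then for all cubes $Q'\subseteq Q$ and all $e\in\C^m$,
\[
\int_Q|W^{1/p}e|^p\leq C\Big(\frac{\ell(Q)}{\ell(Q')}\Big)^{p(n+k)}\int_{Q'}|W^{1/p}e|^p.
\]
\end{Lemma}

\begin{proof}
Fix $b\in C^\infty_c((0,1)^n)$ with $\int b=1$, and let $u(x)=b((x-x_{Q'})/\ell(Q'))e$. For some $c=c(n,k,r)>0$ there is a function $\phi\in\cB_r(3Q)$ equal to $c\,\ell(Q)^{-n-k}(x-x_Q)_1^k$ on $Q$. Then
\[
\int\phi\,\partial_1^ku=(-1)^kc\,k!\,\ell(Q)^{-n-k}|Q'|\,e,
\]
while $|W^{1/p}\nabla^ku|\leq C\ell(Q')^{-k}|W^{1/p}e|\chi_{Q'}$. Apply \eqref{Akp} to the single cube $3Q$.
\end{proof}

For the rest of this section $W\in A^k_2$, and $A_Q=(|Q|^{-1}\int_QW)^{1/2}$. By Lemma \ref{doubling}, every $A_Q$ is invertible. Enclosing two cubes $P,Q$ in a third, we obtain, with $\beta=2(n+k)$,
\begin{equation}\label{strong}
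\|A_QA_P^{-1}\|^2\leq C\max\Big\{\Big(\frac{\ell(P)}{\ell(Q)}\Big)^n,\Big(\frac{\ell(Q)}{\ell(P)}\Big)^{\beta-n}\Big\}\Big(1+\frac{|x_Q-x_P|}{\max\{\ell(P),\ell(Q)\}}\Big)^\beta.
\end{equation}
Also, $\int_Q\operatorname{tr}(A_Q^{-1}WA_Q^{-1})=m|Q|$, so for every function $f$,
\begin{equation}\label{sup}
\|f\|^2_{L^2(Q,W)}\leq m|Q|\sup_Q|A_Qf|^2.
\end{equation}

\begin{Lemma}\label{moments}
If $K\in\cB_r(Q)$ annihilates the polynomials of degree less than $k$, then for all $u\in C^k$,
\[
\ell(Q)^{-k}|Q|^{1/2}\Big|A_Q\int Ku\Big|\leq C\|\nabla^ku\|_{L^2(\Lambda Q,W)}.
\]
\end{Lemma}

\begin{proof}
It suffices to write $K=\ell(Q)^k\sum_{|\gamma|=k}D^\gamma\phi_\gamma$ with $\phi_\gamma\in C\cB_r(Q)$, since we can then integrate by parts and use \eqref{Ak2}. We may assume $k\geq1$ and, by scaling, $Q=[0,1]^n$. Fix $\eta\in C^\infty_c(0,1)$ with $\int\eta=1$. Let $M_0K=K$ and, for $1\leq l\leq n$,
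\[
M_lK(y)=\eta(y_1)\cdots\eta(y_l)\int_{\R^l}K(z,y_{l+1},\dots,y_n)\,dz.
\]
Then $M_nK=0$, and $M_{l-1}K-M_lK$ has integral zero in the variable $y_l$. Its primitive $K_l$ in that variable belongs to $C\cB_r(Q)$, and $K=\sum_l\partial_lK_l$. Each moment of $M_lK$ is a multiple of a moment of $K$ of the same or lower order. So $\partial_lK_l$ annihilates the polynomials of degree less than $k$, and $K_l$ annihilates those of degree less than $k-1$. Repeating this step $k$ times gives the decomposition.
\end{proof}

Take wavelets of order $N\geq\max(k,r)$. Let $S\in\cD_j$, $x\in S$ and $|\gamma|=k$. Then
\[
D^\gamma P_ju(x)=\int K_xu,\qquad K_x=\sum_{S'\in\cD_j}D^\gamma\Phi_{S'}(x)\,\Phi_{S'}.
\]
The function $K_x$ annihilates the polynomials of degree less than $k$, since $P_j$ reproduces them, and $\ell(S)^kK_x\in C\cB_r((2\kappa+1)S)$. Lemma \ref{moments} applies to a multiple of $\ell(S)^kK_x$, and also to a multiple of $|S|^{-1/2}\psi^\eps_S$. Thus, with $\Lambda_1=(2\kappa+1)\Lambda$,
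\begin{equation}\label{coef}
|S|^{1/2}\sup_S|A_S\nabla^kP_ju|+\ell(S)^{-k}\sum_\eps|A_S\langle u,\psi^\eps_S\rangle|\leq C\|\nabla^ku\|_{L^2(\Lambda_1S,W)}.
\end{equation}
In the opposite direction, Lemma \ref{doubling} gives
\begin{equation}\label{synth}
\|\nabla^l\Delta_Su\|_{L^2(W)}\leq C\ell(S)^{-l}\sum_\eps|A_S\langle u,\psi^\eps_S\rangle|,\qquad0\leq l\leq k.
\end{equation}
These estimates yield the Poincar\'e inequality that we need for localization.

\begin{Lemma}\label{poincare}
There is a constant $\Lambda_2$ with the following property. For each cube $Q$ and $u\in C^\infty$ there is a polynomial $\pi$ of degree less than $k$ such that
\begin{equation}\label{poin}
\|\nabla^l(u-\pi)\|_{L^2(4Q,W)}\leq C\ell(Q)^{k-l}\|\nabla^ku\|_{L^2(\Lambda_2Q,W)},\qquad0\leq l\leq k.
\end{equation}
\end{Lemma}

\begin{proof}
The case $l=k$ is trivial, so let $l<k$. Choose $j$ with $2^{-j}\leq\ell(Q)<2^{1-j}$, and let $\pi$ be the Taylor polynomial of $P_ju$ of degree $k-1$ at $x_Q$. Put $a=\|\nabla^ku\|_{L^2(\Lambda_2Q,W)}$, with $\Lambda_2$ large. By \eqref{coef} and \eqref{strong}, $|Q|^{1/2}\sup_{4Q}|A_{4Q}\nabla^kP_ju|\leq Ca$. Taylor's theorem and \eqref{sup} then give
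\[
\|\nabla^l(P_ju-\pi)\|_{L^2(4Q,W)}\leq C\ell(Q)^{k-l}a.
\]
For $i\geq j$, \eqref{synth}, \eqref{coef} and bounded overlap give
\[
\|\nabla^l(P_{i+1}-P_i)u\|_{L^2(4Q,W)}\leq C2^{-i(k-l)}a.
\]
Summing over $i\geq j$ completes the proof.
\end{proof}

\begin{proofof}{Theorem \ref{thmtwo}}
Estimates \eqref{coef}, \eqref{sup} and \eqref{synth} show that $L=W^{1/2}\nabla^k$ satisfies \eqref{H}. Applying \eqref{coef} to $\Delta_Su$ shows that the two sides of \eqref{synth} are equivalent when $l=k$. Hence \eqref{global} becomes
\begin{equation}\label{wave}
\|\nabla^ku\|^2_{L^2(W)}\approx\sum_{S,\eps}\ell(S)^{-2k}|A_S\langle u,\psi^\eps_S\rangle|^2=\sum_\eps\big\|\{\langle u,\psi^\eps_S\rangle\}\big\|^2_{\dot f^{k2}_2(W)}
\end{equation}
for $u\in C^k\cap L^2$. This is the wavelet characterization.

For an admissible function $\ffi$, put
\[
\|u\|_\ffi^2=\sum_{j\in\Z}4^{jk}\sum_{Q\in\cD_j}|Q|\sup_Q|A_Q\,\ffi_j*u|^2.
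\]
We use the following case of \cite[Theorems 2.3, 2.4 and 2.10]{FR}. If $\{A_Q\}$ is any sequence of positive definite matrices satisfying \eqref{strong}, and $N$ is large enough in terms of $n,k,\beta$, then $\|u\|_\ffi^2$ is equivalent to the middle term of \eqref{wave} for all $u\in L^2$. This is an almost diagonal estimate, and its constants depend on $\{A_Q\}$ only through \eqref{strong}. Consequently, for every admissible $\ffi$,
\begin{equation}\label{avg}
\|\nabla^ku\|_{L^2(W)}\approx\|u\|_\ffi,\qquad u\in C^k\cap L^2.
\end{equation}

Let $u\in\cS$. For $|\gamma|=k$ we have $\ffi_j*D^\gamma u=2^{jk}(D^\gamma\ffi)_j*u$. The function $D^\gamma\ffi$ is the difference of the functions $D^\gamma\ffi+b\ffi$ and $b\ffi$, which are admissible for a large constant $b$. So \eqref{sup} and \eqref{avg} give $\|\nabla^ku\|_{\dot F^{02}_2(W)}\leq C\|\nabla^ku\|_{L^2(W)}$. Conversely, apply \eqref{avg} to $\ffi_j*u$ and keep only the term of index $j$:
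\[
4^{jk}\sum_{Q\in\cD_j}|Q|\sup_Q|A_Q(\ffi*\ffi)_j*u|^2\leq C\|\ffi_j*\nabla^ku\|^2_{L^2(W)}.
\]
Sum over $j$ and use \eqref{avg} for the admissible function $\ffi*\ffi$. This completes the proof of \eqref{LP}.

Next let $\tau\in\cM$. Multiplying $\tau$ by a smooth cutoff adapted to the support of $\widehat{\ffi_j}$, we can write $\ffi_j*T_\tau u=\theta_j*\ffi_j*u$, where $|\theta_j(x)|\leq C2^{jn}(1+2^j|x|)^{-(2n+k+1)}$. By \eqref{strong}, for $Q\in\cD_j$,
\[
\sup_Q|A_Q\,\ffi_j*T_\tau u|\leq C\sum_{P\in\cD_j}(1+2^j|x_P-x_Q|)^{-n-1}\sup_P|A_P\,\ffi_j*u|.
\]
Young's inequality on $\Z^n$ gives $\|T_\tau u\|_\ffi\leq C\|u\|_\ffi$. Since $T_\tau u\in C^k\cap L^2$, \eqref{mult} follows from \eqref{avg}.

Finally, let $K\in\cK(\ell(Q))$ and $u\in C^\infty$. Take $\pi$ from Lemma \ref{poincare}. Choose a smooth function $\eta$, supported in $4Q$ and equal to $1$ near $3Q$, with $|\nabla^l\eta|\leq C\ell(Q)^{-l}$ for $l\leq k$. Put $\tilde u=\eta(u-\pi)$. Then $\nabla^k(K*u)=\nabla^k(K*\tilde u)$ on $Q$. By \eqref{mult}, the Leibniz rule and \eqref{poin},
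\[
\|\nabla^k(K*u)\|_{L^2(Q,W)}\leq C\|\nabla^k\tilde u\|_{L^2(W)}\leq C\|\nabla^ku\|_{L^2(\Lambda_2Q,W)}.
\]
Squaring and summing over a family of cubes gives \eqref{locCZ}.
\end{proofof}

\section{The equivalence for $1<p<\infty$, and necessity}\label{allp}

Because Theorem \ref{thmtwo} assumes nothing beyond \eqref{Ak2}, it can be applied to weights produced by an abstract argument. Let $W\in A^k_p$ with $p\neq2$, and put $V=W^{1/p}$. Given $C_*$, let $\Omega$ be the set of functions $\omega>0$ such that $\omega V^2$ is locally integrable and satisfies \eqref{Ak2}, with the same $r$ and $\Lambda$ as in \eqref{Akp} and with $C^2=C_*$.

\begin{Lemma}\label{extrap}
If $C_*$ is large enough, the following holds. Whenever $F_0,G_0\geq0$ are measurable and $\int F_0\omega\leq\int G_0\omega$ for all $\omega\in\Omega$, we have $\|F_0\|_{L^{p/2}}\leq C(p)\|G_0\|_{L^{p/2}}$.
\end{Lemma}

\begin{proof}
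Put $s=p/2$. Consider the convex cone of all pairs
\[
F=\sum_\nu\Big|V\!\int\phi_\nu\nabla^ku_\nu\Big|^2\chi_{Q_\nu},\qquad G=\sum_\nu|V\nabla^ku_\nu|^2\chi_{\Lambda Q_\nu}
\]
occurring in \eqref{Akp}. They satisfy $\|F\|_{L^s}\leq a\|G\|_{L^s}$ for some constant $a>0$. We use the minimax theorem \cite{Fan} in this form: if $Z$ is a compact convex set, and every member of a convex family of continuous affine functions on $Z$ is $\leq0$ at some point of $Z$, then there is one point of $Z$ at which they are all $\leq0$. We apply it to the functions $\omega\mapsto\int(F-C_*G)\omega$. By homogeneity it is enough to check the hypothesis when $\|G\|_{L^s}=1$.

Suppose $s>1$. Fix $h>0$ with $\|h\|_{L^{s'}}=1$. The set
\[
Z=\{\omega:\omega\geq h,\ \|\omega\|_{L^{s'}}\leq2\}
\]
is convex and weakly compact in $L^{s'}$. For a given pair, $\omega=h+G^{s-1}$ lies in $Z$ and satisfies $\int F\omega\leq2a\leq2a\int G\omega$. So, with $C_*=2a$, there exists $\omega\in Z\cap\Omega$. Then
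\[
\int F_0h\leq\int F_0\omega\leq\int G_0\omega\leq2\|G_0\|_{L^s},
\]
and we take the supremum over $h$.

Suppose $s<1$, and put $t=s/(1-s)$. By H\"older's inequality,
\begin{equation}\label{revH}
\|f\|_{L^s}\leq\Big(\int\omega^{-t}\Big)^{1/t}\int f\omega\quad\mbox{for }f\geq0.
\end{equation}
We may assume $\|G_0\|_{L^s}\leq1$. Choose a continuous function $\theta>0$ with $\int(1+\|V\|^2)^s\theta^t\leq1$, and let
\[
h=\max\{G_0^{1-s},\ \theta(1+\|V\|^2)^{1-s}\}.
\]
Then $\int h^t\leq2$ and $\|V\|^2/h$ is locally integrable. In particular, $F/h$ and $G/h$ are integrable for every pair. Let
\[
Z=\Big\{\omega:0<\omega\leq1/h,\ \int\omega^{-t}\leq3\Big\}.
\]
The set $hZ$ is bounded in $L^\infty$ and convex, and by Fatou's lemma it is closed under a.e.\ convergence. So it is weak-$*$ compact, and our affine functions are continuous in this topology. For a given pair, define $\omega$ by $1/\omega=\max\{h,(F/a)^{1-s}\}$. Then $\omega\in Z$ and $\int F\omega\leq a$, while $\int G\omega\geq3^{-1/t}$ by \eqref{revH}. So, with $C_*=3^{1/t}a$, there exists $\omega\in Z\cap\Omega$. By \eqref{revH} again,
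\[
3^{-1/t}\|F_0\|_{L^s}\leq\int F_0\omega\leq\int G_0/h\leq\int G_0^s\leq1 .\qedhere
\]
\end{proof}

\begin{proofof}{Theorem \ref{main}}
For $p=2$, \eqref{LP} is in Theorem \ref{thmtwo}. Let $p\neq2$. Theorem \ref{thmtwo} applies to the weights $\omega V^2$, $\omega\in\Omega$, with uniform constants. It says that the three functions
\[
|V\nabla^ku|^2,\qquad\sum_j|V\ffi_j*\nabla^ku|^2,\qquad\sum_{Q,\eps}\ell(Q)^{-2k}|Q|^{-1}|V\langle u,\psi^\eps_Q\rangle|^2\chi_Q
\]
have comparable integrals against every $\omega\in\Omega$. By Lemma \ref{extrap} they have comparable $L^{p/2}$ quasi-norms, which is \eqref{LP}.

For all $p$, the equivalence of the first and third terms holds in the same way for $u\in C^k\cap L^2$. By Lemma \ref{doubling} these terms are finite when $u\in\cS$. Applying the equivalence to $u$ minus a finite part of its wavelet series, we get unconditional convergence from the dominated convergence theorem.
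\end{proofof}

\begin{proofof}{Theorem \ref{sing}}
If $W\in A^k_p$, then \eqref{locCZ} and \eqref{mult} follow from Theorem \ref{thmtwo} and Lemma \ref{extrap}, exactly as in the last proof.

Conversely, assume \eqref{locCZ}, and put $r=3n+k+2$. Suppose first that $Q$ has side $1$ and center $0$, and let $\phi\in\cB_r(Q)$. Fix a smooth function $\eta$, equal to $1$ on $Q$ and supported in the interior of $2Q$. Expanding in a Fourier series in $x\in2Q$, we have
\[
\eta(x)\phi(x-z)=\sum_{\zeta\in\Z^n}e^{\pi i\zeta\cdot x}K_\zeta(z).
\]
Each $K_\zeta$ is supported in $[-2,2]^n$. After $n+1$ integrations by parts, we see that its $C^{2n+k+1}$ norm is at most $C(1+|\zeta|)^{-n-1}$. Hence $K_\zeta\in C(1+|\zeta|)^{-n-1}\cK(2)$. Taking $x\in Q$ and $z=x-y$, we obtain
\[
\Big|W^{1/p}(x)\int\phi\nabla^ku\Big|\leq\sum_\zeta\big|W^{1/p}(x)\nabla^k(K_\zeta*u)(x)\big|.
\]
By translation and dilation, the same holds for every cube $Q$, with kernels $K_\zeta\in C(1+|\zeta|)^{-n-1}\cK(\ell(2Q))$. Now \eqref{Akp} follows from Minkowski's inequality in $L^p(\ell^2)$ and \eqref{locCZ} for the cubes $2Q_\nu$.
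\end{proofof}

\begin{Rem}\label{remnec}
\rm The last step in the proof of Theorem \ref{thmtwo} used only \eqref{mult} and \eqref{poin}. So $W\in A^k_2$ if and only if $W$ satisfies both the global multiplier bound \eqref{mult}, with $p=2$, and the Poincar\'e inequality \eqref{poin}.

On the other hand, the first equivalence in \eqref{LP} does not imply $W\in A^k_p$. The weight $x^2$ on $\R$ is not in $A^1_2$, as one sees by concentrating $u'$ near $0$. Yet that equivalence holds for it, with $k=1$ and $p=2$, by Plancherel's theorem and Hardy's inequality, because $u'$ has integral zero. Compare \cite{SW}.
\end{Rem}

\section{Weights outside $A_p$}\label{exsec}

\begin{proofof}{Proposition \ref{examples}}
(i) Let $W\in A_p$, and let
\[
M_Wf(x)=\sup_{Q\ni x}\frac1{|Q|}\int_Q|W^{1/p}(x)W^{-1/p}(y)f(y)|\,dy
\]
be the Christ-Goldberg maximal operator. For $\phi\in\cB_0(Q)$ we have $|W^{1/p}\int\phi u|\chi_Q\leq M_W(\chi_QW^{1/p}u)$. The operator $M_W$ is bounded on $L^p(\ell^2)$ by \cite[Theorem 1]{KS}, so $W\in A^0_p$. The inclusion $A^k_p\subseteq A^{k+1}_p$ follows by applying \eqref{Akp} to the first derivatives of the $u_\nu$.

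(ii) By the theorem of Keith and Zhong \cite{KZ}, the weight $w$ is $q_0$-admissible for all $q_0<q$ close to $q$. Since the Muckenhoupt classes are open, we can choose such a $q_0>1$, and $s>1$, with $w\in A_s$ and $s<q_0(1+1/n)$. Then $w(Q)\leq C(\ell(Q)/\ell(Q'))^{ns}w(Q')$ for $Q'\subseteq Q$.

By \cite[Theorem 5.1]{HK}, the exponent on the left side of the Poincar\'e inequality can be raised to any number less than $nsq_0/(ns-q_0)$, and to any finite number if $q_0\geq ns$. Our choice of $s$ allows the exponent $s$. Hence, for a constant $c_Q$ and a suitable $\Lambda$,
\begin{align*}
\frac1{|Q|}\int_Q|u-c_Q|&\leq C\Big(\frac1{w(Q)}\int_Q|u-c_Q|^sw\Big)^{1/s}\\
&\leq C\ell(Q)\Big(\frac1{w(\Lambda Q)}\int_{\Lambda Q}|\nabla u|^{q_0}w\Big)^{1/q_0},
\end{align*}
where the first step is the $A_s$ condition. Let $\mathbf M$ be the maximal operator of the doubling measure $w\,dx$. For $\phi\in\cB_1(Q)$, an integration by parts gives
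\[
\Big|\int\phi\nabla u\Big|\chi_Q\leq C\big(\mathbf M(\chi_{\Lambda Q}|\nabla u|^{q_0})\big)^{1/q_0}.
\]
Since $p/q_0>1$ and $2/q_0>1$, the Fefferman-Stein inequality for doubling measures (\cite{GLY}) gives \eqref{Akp}.

(iii) We have $|W^{1/p}e|=w^{1/p}|\Theta e|$. No non-zero vector is annihilated by $\Theta$ a.e.\ on a cube, so $W$ is a matrix weight. Its rank is at most $n<m$. The entries of $\Theta\nabla u$ are
\[
\rho_{il}=\partial_iu_l-x_l\,\partial_iu_0,\qquad1\leq i,l\leq n.
\]
For each $i$, choose $i'\neq i$. A direct computation gives
\[
\partial_iu_0=\partial_i\rho_{i'i'}-\partial_{i'}\rho_{ii'},
\]
an identity of the kind used to prove Korn's inequality. For $x\in Q$ and $\phi\in\cB_1(Q)$, the $l$-th entry of $\Theta(x)\int\phi\,\partial_iu$ is
\[
\int\phi(y)\rho_{il}(y)\,dy+\int\phi(y)(y_l-x_l)\,\partial_iu_0(y)\,dy.
\]
Insert the identity in the second integral and integrate by parts. Since $|y_l-x_l|\leq\ell(Q)$, we obtain
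\[
\Big|\Theta(x)\int\phi\nabla u\Big|\leq\frac C{|Q|}\int_Q|\Theta\nabla u|,\qquad x\in Q.
\]
The Hardy-Littlewood maximal operator is bounded on $L^p(w;\ell^2)$ by \cite{AJ}. Hence \eqref{Akp} holds with $r=1$ and $\Lambda=1$.
\end{proofof}

\begin{Rem}
\rm For $n\geq2$, the weight $|x|^a$ is $q$-admissible for all $q>1$ and $a>-n$ (\cite{HKM}). So for $1<p\leq2$, part (ii) shows that $|x|^a\in A^1_p$ when $-n<a<n(p-1)+p$, whereas $A_p$ requires $a<n(p-1)$. By Lemma \ref{doubling}, no larger open interval is possible.

In part (iii), take $p=2$ and $w=1$, and put $v=\Theta u$. Then $\Theta\nabla u=\nabla v+u_0I$ and $|A_Qe|\geq c\,\ell(Q)|e_0|$. So \eqref{wave} contains the estimate $\|u_0\|_{L^2}\leq C\|\nabla v+u_0I\|_{L^2}$, which bounds the divergence of $v$ by the trace-free part of its gradient. Thus the Littlewood-Paley theorem for this singular weight includes an inequality of Korn type.
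\end{Rem}

\begin{thebibliography}{99}

\bibitem{AJ} K. F. Andersen and R. T. John, \emph{Weighted inequalities for vector-valued maximal functions and singular integrals}, Studia Math. \textbf{69} (1980), 19--31.

\bibitem{BHYY} F. Bu, T. Hyt\"onen, D. Yang, and W. Yuan, \emph{Besov--Triebel--Lizorkin-type spaces with matrix $A_\infty$ weights}, arXiv:2501.03050.

\bibitem{CT} A. Culiuc and S. Treil, \emph{The Carleson embedding theorem with matrix weights}, Int. Math. Res. Not. (2019); arXiv:1508.01716.

\bibitem{Da} W. Dahmen, \emph{Stability of multiscale transformations}, J. Fourier Anal. Appl. \textbf{2} (1996), 341--361.

\bibitem{DM} G. Dal Maso and L. Modica, \emph{Nonlinear stochastic homogenization and ergodic theory}, J. Reine Angew. Math. \textbf{368} (1986), 28--42.

\bibitem{D} I. Daubechies, \emph{Ten Lectures on Wavelets}, SIAM, 1992.

\bibitem{DPTV} K. Domelevo, S. Petermichl, S. Treil, and A. Volberg, \emph{The matrix $A_2$ conjecture fails, i.e. $3/2>1$}, arXiv:2402.06961.

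\bibitem{Fan} K. Fan, \emph{Minimax theorems}, Proc. Nat. Acad. Sci. U.S.A. \textbf{39} (1953), 42--47.

\bibitem{FJW} M. Frazier, B. Jawerth, and G. Weiss, \emph{Littlewood-Paley Theory and the Study of Function Spaces}, CBMS Regional Conf. Ser. 79, Amer. Math. Soc., 1991.

\bibitem{FR} M. Frazier and S. Roudenko, \emph{Littlewood-Paley theory for matrix-weighted function spaces}, Math. Ann. \textbf{380} (2021), 487--537. Theorem numbers refer to arXiv:1906.00149.

\bibitem{GR} J. Garc\'{\i}a-Cuerva and J. L. Rubio de Francia, \emph{Weighted Norm Inequalities and Related Topics}, North-Holland, 1985.

\bibitem{GLY} L. Grafakos, L. Liu, and D. Yang, \emph{Vector-valued singular integrals and maximal functions on spaces of homogeneous type}, Math. Scand. \textbf{104} (2009), 296--310.

\bibitem{GSS} M. Griebel, K. Scherer, and M. A. Schweitzer, \emph{Robust norm equivalencies for diffusion problems}, Math. Comp. \textbf{76} (2007), 1141--1161.

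\bibitem{HK} P. Haj{\l}asz and P. Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. \textbf{145} (2000), no. 688.

\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen, and O. Martio, \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Oxford Univ. Press, 1993.

\bibitem{HMW} R. Hunt, B. Muckenhoupt, and R. Wheeden, \emph{Weighted norm inequalities for the conjugate function and Hilbert transform}, Trans. Amer. Math. Soc. \textbf{176} (1973), 227--251.

\bibitem{Hy} T. Hyt\"onen, \emph{The sharp weighted bound for general Calder\'on-Zygmund operators}, Ann. of Math. \textbf{175} (2012), 1473--1506.

\bibitem{HLYY} T. Hyt\"onen, Y. Li, D. Yang, and W. Yuan, \emph{Real-variable theory of function spaces with operator-valued $A_p$ weights in Banach spaces}, arXiv:2604.18303.

\bibitem{JQWX} Y. Jiao, X. Quan, L. Wu, and G. Xie, \emph{On the matrix $A_p$ conjecture}, arXiv:2609.14584.

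\bibitem{KS} S. Kakaroumpas and O. Soler i Gibert, \emph{Vector valued estimates for matrix weighted maximal operators and product BMO}, arXiv:2407.16776.

\bibitem{KZ} S. Keith and X. Zhong, \emph{The Poincar\'e inequality is an open ended condition}, Ann. of Math. \textbf{167} (2008), 575--599.

\bibitem{Ku} D. S. Kurtz, \emph{Littlewood-Paley and multiplier theorems on weighted $L^p$ spaces}, Trans. Amer. Math. Soc. \textbf{259} (1980), 235--254.

\bibitem{NT} F. Nazarov and S. Treil, \emph{The hunt for a Bellman function: applications to estimates for singular integral operators and to other classical problems of harmonic analysis}, St. Petersburg Math. J. \textbf{8} (1997), 721--824.

\bibitem{NTV} F. Nazarov, S. Treil, and A. Volberg, \emph{The $Tb$-theorem on non-homogeneous spaces}, Acta Math. \textbf{190} (2003), 151--239.

\bibitem{SVZ} R. Scheichl, P. S. Vassilevski, and L. T. Zikatanov, \emph{Multilevel methods for elliptic problems with highly varying coefficients on nonaligned coarse grids}, SIAM J. Numer. Anal. \textbf{50} (2012), 1675--1694.

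\bibitem{SW} J.-O. Str\"omberg and R. L. Wheeden, \emph{Relations between $H^p_u$ and $L^p_u$ with polynomial weights}, Trans. Amer. Math. Soc. \textbf{270} (1982), 439--467.

\bibitem{TV} S. Treil and A. Volberg, \emph{Wavelets and the angle between past and future}, J. Funct. Anal. \textbf{143} (1997), 269--308.

\bibitem{V} A. Volberg, \emph{Matrix $A_p$ weights via $S$-functions}, J. Amer. Math. Soc. \textbf{10} (1997), 445--466.

\bibitem{Vu} E. Vuorinen, \emph{Two-weight $L^p$-inequalities for dyadic shifts and the dyadic square function}, Studia Math. \textbf{237} (2017), 25--56.

\end{thebibliography}

\end{document}
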